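# A one-identity proof of the dimension-free noncommutative AGM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albar, Junge and Zhao proved that the without-replacement mean $P_d$ of $d$-fold products of positive operators satisfies $\|P_d\|^{1/d}\le d\,\|P_1\|$. We prove this in a few lines by expanding the $d$-th power of one randomly signed sum. The proof uses no auxiliary results and improves the constant from $d$ to $\min(d,e^2)$. In two independent supplements, we give a short proof of their order version of the inequality and lower the constant in the norm version to $e$.

## 1. Introduction

Let $1\le d\le n$, and write $[n]=\{1,\dots,n\}$ and $(n)_d=n(n-1)\cdots(n-d+1)$. For bounded operators $A_1,\dots,A_n$ on a Hilbert space $H$ of any dimension, put

$$
S=\sum_{i=1}^n A_i,\qquad
D_d=\sum_{\substack{i_1,\dots,i_d\in[n]\\ \text{distinct}}}A_{i_1}\cdots A_{i_d},\qquad
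P_d=\frac{D_d}{(n)_d}.
$$

Thus $P_1=S/n$ is the arithmetic mean. If the $A_i$ are self-adjoint, then so is $D_d$, as one sees by reversing each product.

The main theorem of Albar, Junge and Zhao is the following arithmetic-geometric mean (AGM) inequality.

**Theorem A** ([1, Theorems 1.1 and 3.2]). *If $A_1,\dots,A_n\ge0$, then $\|P_d\|^{1/d}\le d\,\|P_1\|$.*

They also prove a companion result for the operator order.

**Theorem B** ([1, Theorem 1.3]). *Let $A_1,\dots,A_n$ be self-adjoint, with $\sum_iA_i=nI$ and $\|\sum_i(A_i-I)^2\|^{1/2}\le n/(3d)$. Then $P_d\le I$.*

### Previous work

Recht and Ré [10] conjectured that $\|P_d\|\le\|P_1\|^d$ for positive semidefinite matrices. They obtained a bound with a constant that depends on the dimension. The conjecture is true for $d\le3$, by work of Recht–Ré [10], Zhang [12] and Lai–Lim [7]. Lai and Lim disproved it for $n=d=5$, and De Sa [4] gave explicit counterexamples.

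In 2026, Peng [8] proved the conjecture for $d=n$ when $(1-\frac1{4n^2+1})I\le A_i\le I$. Zhong [13] proved it whenever $n\ge2\lceil d/2\rceil^2$, using Chebyshev quadrature and harmonic decomposition on the Boolean cube. In their ranges, these results have a better constant than ours. They do not cover all cases of Theorem A.

The only earlier proof of the full Theorem A that I know is the original one. Following Pisier [9], it has four steps:

1. Expand $D_d$ by Möbius inversion on the lattice of partitions of $[d]$.
2. Factor the sum attached to each partition through a tensor product of matrix algebras.
3. Bound the resulting row, column and diagonal factors by $\|S\|$.
4. Apply the identity $\sum_\pi|\mu(\dot0,\pi)|=d!$ for the Möbius function.

The outcome is $\|D_d\|\le d!\,\|S\|^d$, from which Theorem A follows.

### What is new

The main contribution is the proof in Section 2. It replaces all four steps by one identity, checked by counting, and it gives a stronger statement.

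**Theorem 1.** *If $A_1,\dots,A_n\ge0$ and $1\le d\le n$, then*

$$
\|D_d\|\le\frac{d^d}{d!}\,\|S\|^d
\qquad\text{and}\qquad
\|P_d\|^{1/d}\le\min(d,e^2)\,\|P_1\|.
$$

Since $d^d/d!\le d!$, this contains both Theorem A and the intermediate estimate of [1]. I have not found a constant independent of $d$, valid for all $n\ge d$, stated in the literature.

The identity combines two classical ideas. One is polarization by random signs (see [5, Section 1.1]). The other is random colouring with $d$ colours, as used by Erdős and Kleitman [6] and in colour-coding [2]. No result from these sources is needed.

Section 3 proves Theorem B with its original constant, using a short induction in place of the partition lattice. Section 4 adapts an idea of Zhong to prove $\|D_d\|\le\|S\|^d$. Neither section is used in the proof of Theorem 1.

## 2. Proof of the main theorem

Choose signs $\varepsilon_1,\dots,\varepsilon_d\in\{\pm1\}$ and colours $c(1),\dots,c(n)\in[d]$, all uniformly and independently. Give each operator the sign of its colour:

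$$
X=\sum_{i=1}^n\varepsilon_{c(i)}A_i .
$$

We claim that

$$
\boxed{\;\mathbb E\big[\varepsilon_1\cdots\varepsilon_d\,X^d\big]=\frac{d!}{d^d}\,D_d.\;}\tag{1}
$$

Expand $X^d$. The coefficient of $A_{i_1}\cdots A_{i_d}$ on the left is

$$
\mathbb E\big[\varepsilon_1\cdots\varepsilon_d\;\varepsilon_{c(i_1)}\cdots\varepsilon_{c(i_d)}\big].
$$

Fix the colours and average over the signs. If $c(i_1),\dots,c(i_d)$ are all different, then every sign occurs exactly twice and the average is $1$. Otherwise some colour is missing, so its sign occurs exactly once and the average is $0$. The coefficient is therefore the probability that $c(i_1),\dots,c(i_d)$ are all different. This is $d!/d^d$ if the indices are distinct, and $0$ if an index repeats. This proves (1).

Since the $A_i$ are positive, $-S\le X\le S$, and so $\|X\|\le\|S\|$. Now (1) gives $\|D_d\|\le\frac{d^d}{d!}\|S\|^d$. Divide by $(n)_d$ and use $\frac n{n-j}\le\frac d{d-j}$ for $0\le j<d$:

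$$
\|P_d\|\le\frac{d^d}{d!}\cdot\frac{n^d}{(n)_d}\,\|P_1\|^d\le\Big(\frac{d^d}{d!}\Big)^2\|P_1\|^d .
$$

The last constant is at most $d^d$, because $(d!)^2=\prod_{k=1}^dk(d+1-k)\ge d^d$. It is also at most $e^{2d}$, because $d^d/d!$ is one term of the series for $e^d$. This proves Theorem 1, and with it Theorem A. ∎

## 3. The order version

As in [1], we expand $P_d$ around the identity and show that the quadratic term dominates. The simplification is in the estimate for the higher terms, which we obtain by summing out one index at a time. Storing an index in a tensor factor is a device from [9, 1].

For a family $b=(b_1,\dots,b_n)$ of operators from one Hilbert space to another, put

$$
N(b)=\max\Big\{\Big\|\sum_i b_i\Big\|,\ \Big\|\sum_i b_i^*b_i\Big\|^{1/2},\ \Big\|\sum_i b_ib_i^*\Big\|^{1/2}\Big\}.
$$

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$. Replacing each $b_i$ by $I_n\otimes b_i$ leaves $N$ unchanged. Replacing each $b_i$ by the map $u_i=e_i\otimes b_i:y\mapsto e_i\otimes b_iy$ does not increase $N$, because

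$$
\Big(\sum_i u_i\Big)^*\Big(\sum_i u_i\Big)=\sum_i u_i^*u_i=\sum_i b_i^*b_i,
\qquad
\sum_i u_iu_i^*=\operatorname{diag}(b_1b_1^*,\dots,b_nb_n^*).
$$

**Lemma 2.** *For $1\le r\le k$, let $b^{(r)}$ be a family of $n$ operators from a Hilbert space $H_r$ to a Hilbert space $H_{r-1}$. Then*

$$
\Big\|\sum_{i_1,\dots,i_k\ \mathrm{distinct}}b^{(1)}_{i_1}\cdots b^{(k)}_{i_k}\Big\|
\le k!\prod_{r=1}^kN(b^{(r)}).
$$

*Proof.* We use induction on $k$. The case $k=1$ holds by the definition of $N$. For $k\ge2$ and fixed distinct $i_2,\dots,i_k$, we have

$$
\sum_{i_1\notin\{i_2,\dots,i_k\}}b^{(1)}_{i_1}=\sum_{i=1}^nb^{(1)}_i-\sum_{r=2}^kb^{(1)}_{i_r}.
$$

This splits the whole sum into $k$ pieces. It suffices to bound each piece by $(k-1)!\prod_rN(b^{(r)})$.

For the first piece, factor out $\sum_ib_i^{(1)}$ and apply the induction hypothesis.

For the piece indexed by $r\ge2$, define $R:\mathbb C^n\otimes H_1\to H_0$ by $R(e_i\otimes y)=b^{(1)}_iy$. Then $RR^*=\sum_ib^{(1)}_i(b^{(1)}_i)^*$, so $\|R\|\le N(b^{(1)})$. Moreover,

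$$
b^{(1)}_{i_r}b^{(2)}_{i_2}\cdots b^{(k)}_{i_k}
=R\,\Big[\prod_{s=2}^{r-1}\big(I_n\otimes b^{(s)}_{i_s}\big)\Big]
\big(e_{i_r}\otimes b^{(r)}_{i_r}\big)
\Big[\prod_{s=r+1}^{k}b^{(s)}_{i_s}\Big],
$$

where products are taken in increasing order of $s$ and empty products are identities. Sum over distinct $i_2,\dots,i_k$, factor out $R$, and apply the induction hypothesis to the remaining $k-1$ families. None of their $N$-values has increased, so the required bound follows. ∎

*Proof of Theorem B.* The case $d=1$ is trivial, so let $d\ge2$. Put $a_i=A_i-I$, $V=\sum_ia_i^2$ and $\sigma=\|V\|^{1/2}$. Write $D_k(a)$ for the sum $D_k$ formed from the $a_i$. Since $\sum_ia_i=0$, we have $D_1(a)=0$, $D_2(a)=-V$ and $N(a)=\sigma$.

In a uniformly random $d$-tuple of distinct indices, any $k$ fixed positions form a uniformly random $k$-tuple of distinct indices. Expanding $(I+a_{i_1})\cdots(I+a_{i_d})$ and averaging therefore gives

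$$
P_d=I-\frac{(d)_2}{2(n)_2}\,V+\sum_{k=3}^d\frac{(d)_k}{(n)_k}\,\frac{D_k(a)}{k!}.\tag{2}
$$

Fix $x\in H$, and let $v=\langle Vx,x\rangle=\sum_i\|a_ix\|^2$. Regard the vectors $a_ix$ as operators $\mathbb C\to H$. They sum to zero, so both this family and its adjoint family have $N=\sqrt v$. Apply Lemma 2 to the products $(a_{i_1}x)^*a_{i_2}\cdots a_{i_{k-1}}(a_{i_k}x)$ to get

$$
|\langle D_k(a)x,x\rangle|\le k!\,\sigma^{k-2}v .
$$

Finally, $\frac{(d)_k}{(n)_k}\le\frac{(d)_2}{(n)_2}\big(\frac dn\big)^{k-2}$, and $d\sigma/n\le\frac13$ by hypothesis. Hence (2) yields

$$
\langle(P_d-I)x,x\rangle\le\frac{(d)_2}{(n)_2}\,v\,\Big(-\frac12+\sum_{j=1}^\infty3^{-j}\Big)=0 .\qquad∎
$$

The version of Theorem B in the body of [1] assumes instead that $\|\sum_iA_i^2\|^{1/2}\le n/(3d)$. It follows as well, because $\sum_iA_i^2=V+nI\ge V$.

## 4. A sharper constant

The factor $d^d/d!$ in the bound for $D_d$ can be removed by using two classical facts [11, Chapters 1–2; 3, Section 2.1].

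- The Chebyshev polynomial $T_d$, defined by $T_d(\cos\theta)=\cos d\theta$, has degree $d$ and leading coefficient $2^{d-1}$. It satisfies $|T_d|\le1$ on $[-1,1]$.
- If a real polynomial $p$ of degree at most $d$ satisfies $|p|\le1$ on $[-1,1]$, then its coefficient of $t^d$ has absolute value at most $2^{d-1}$.

The idea of applying $T_d$ to a signed sum and extracting a leading coefficient is due to Zhong [13]. That paper averages over subsets of a fixed size and must then deal with non-integer sizes. We use independent biased signs, for which this difficulty does not arise. The resulting bound loses a factor $n^d/(n)_d$ compared with Zhong's, but it holds for every $n\ge d$.

**Theorem 3.** *If $A_1,\dots,A_n\ge0$ and $1\le d\le n$, then $\|D_d\|\le\|S\|^d$. Consequently,*

$$
\|P_d\|\le\frac{n^d}{(n)_d}\,\|P_1\|^d\le\frac{d^d}{d!}\,\|P_1\|^d\le e^d\,\|P_1\|^d .
$$

*Proof.* The case $S=0$ is trivial, so we may rescale and assume $\|S\|=1$. For $t\in[-1,1]$, let $s_1,\dots,s_n\in\{\pm1\}$ be independent with mean $t$, and put $Y=\sum_is_iA_i$. Then $-I\le Y\le I$, so $\|T_d(Y)\|\le1$. For a unit vector $x$, the real function

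$$
p(t)=\mathbb E\,\langle T_d(Y)x,x\rangle
$$

therefore satisfies $|p|\le1$ on $[-1,1]$.

We have $\mathbb E[s_{i_1}\cdots s_{i_k}]=t^r$, where $r$ is the number of indices that occur an odd number of times. For $k\le d$ we have $r\le d$, with equality exactly when $k=d$ and the indices are distinct. So $p$ is a polynomial of degree at most $d$, and its coefficient of $t^d$ is $2^{d-1}\langle D_dx,x\rangle$.

The second fact above gives $|\langle D_dx,x\rangle|\le1$. Since $D_d$ is self-adjoint, $\|D_d\|\le1$. The remaining inequalities follow as in Section 2. ∎

For each $d$, the constant $1$ in $\|D_d\|\le\|S\|^d$ is the best one valid for all $n$. Indeed, taking every $A_i=I$ gives the ratio $(n)_d/n^d$, which tends to $1$ as $n\to\infty$. We do not claim that the constant $e$ in $\|P_d\|^{1/d}\le e\,\|P_1\|$ is optimal.

## References

1. W. Albar, M. Junge and M. Zhao, *Noncommutative versions of the arithmetic-geometric mean inequality*, arXiv:1703.00546 (2017).
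2. N. Alon, R. Yuster and U. Zwick, *Color-coding*, J. ACM 42 (1995), 844–856.
3. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
4. C. De Sa, *Random reshuffling is not always better*, Advances in Neural Information Processing Systems 33 (2020).
5. S. Dineen, *Complex Analysis on Infinite Dimensional Spaces*, Springer, 1999.
6. P. Erdős and D. J. Kleitman, *On coloring graphs to maximize the proportion of multicolored $k$-edges*, J. Combin. Theory 5 (1968), 164–169.
7. Z. Lai and L.-H. Lim, *Recht–Ré noncommutative arithmetic-geometric mean conjecture is false*, Proc. ICML 2020, PMLR 119, 5608–5617.
8. B. Peng, *A resolution of the SS–RS–GD inequalities*, arXiv:2607.22620 (2026).
9. G. Pisier, *An inequality for $p$-orthogonal sums in non-commutative $L_p$*, Illinois J. Math. 44 (2000), 901–923.
10. B. Recht and C. Ré, *Toward a noncommutative arithmetic-geometric mean inequality: conjectures, case-studies, and consequences*, Proc. COLT 2012, PMLR 23, 11.1–11.24; see also arXiv:1202.4184.
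11. T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed., Wiley, 1990.
12. T. Zhang, *A note on the matrix arithmetic-geometric mean inequality*, Electron. J. Linear Algebra 34 (2018), 283–287.
13. Y. Zhong, *When the noncommutative AM-GM inequality holds*, arXiv:2610.04874 (2026).
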